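\documentclass[oneside,a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A point-wise Talenti comparison for $p$-Laplace type equations with Robin boundary conditions and arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Talenti's inequality $u^\sharp\le v$ fails for Robin problems with a general source. We prove that it holds for every dimension, every $p>1$ and every non-negative source, once $v$ is replaced by an average of its concentrations $\lambda^{-(n-1)/(p-1)}v(x/\lambda)$. It follows that, in Talenti's class of operators, $\|u\|_{L^q}\le\|v\|_{L^q}$ holds for all data if and only if $p\ge n$ and $q\le n(p-1)/(n-1)$. This answers a question of Amato, Gentile and Masiello. We also find all the admissible Lorentz norms when $p\le2$, $p\ge n-1$ or $n\le5$. Finally, the inequality $u^\sharp\le v$ itself holds on all domains for large Robin parameter if and only if the source belongs to weak $L^n$.
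\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with Lipschitz boundary, let $1<p<\infty$ and $\beta>0$, and let $f\in L^{p'}(\Omega)$ be non-negative and not identically zero. We study the problem
\begin{equation}\label{P}
\begin{cases}
-\dv a(x,u,\nabla u)=f&\text{in }\Omega,\\
a(x,u,\nabla u)\cdot\nu+\beta|u|^{p-2}u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $a$ is a Carath\'eodory function such that, for some constant $C$,
\begin{equation}\label{class}
a(x,t,\xi)\cdot\xi\ge|\xi|^p,\qquad |a(x,t,\xi)|\le C|\xi|^{p-1}.
\end{equation}
The model is the $p$-Laplacian, $a=|\xi|^{p-2}\xi$. Throughout, $u\in W^{1,p}(\Omega)$ is any weak solution, that is,
\begin{equation}\label{weak}
\int_\Omega a(x,u,\nabla u)\cdot\nabla\varphi\,dx+\beta\int_{\partial\Omega}|u|^{p-2}u\varphi\,d\Hn=\int_\Omega f\varphi\,dx\qquad\forall\varphi\in W^{1,p}(\Omega).
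\end{equation}
We compare $u$ with the solution $v$ of
\begin{equation}\label{Ps}
\begin{cases}
-\Delta_pv=f^\sharp&\text{in }\Omega^\sharp,\\
|\nabla v|^{p-2}\dfrac{\partial v}{\partial\nu}+\beta|v|^{p-2}v=0&\text{on }\partial\Omega^\sharp,
\end{cases}
\end{equation}
where $\Omega^\sharp=B_R$ is the centered ball with the measure of $\Omega$ and $f^\sharp$ is the Schwarz rearrangement of $f$.

Under Dirichlet conditions, Talenti \cite{T1,T2} proved that $u^\sharp\le v$ for every source and every operator satisfying \eqref{class}. All the sharp norm estimates follow from this single inequality.

The Robin problem was first treated by Alvino, Nitsch and Trombetti \cite{ANT}, for the Laplacian. They showed that $u^\sharp\le v$ is false in general. They proved it for $f\equiv1$ and $n=2$, and for a general source they compared two families of Lorentz norms. Amato, Gentile and Masiello \cite{AGM} passed to the $p$-Laplacian and obtained
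\begin{equation}\label{AGM}
\begin{aligned}
\|u\|_{L^{k,1}}&\le\|v\|_{L^{k,1}}&&\text{for }0<k\le\frac{n(p-1)}{(n-1)p},\\
\|u\|_{L^{pk,p}}&\le\|v\|_{L^{pk,p}}&&\text{for }0<k\le\frac{n(p-1)}{(n-2)p+n},
\end{aligned}
\end{equation}
as well as $u^\sharp\le v$ for $f\equiv1$ and $p\le n/(n-1)$. For $p\ge n$, \eqref{AGM} contains the $L^1$ and $L^p$ norms, and they asked which other $L^q$ norms can be compared.

Later work concerns mixed conditions \cite{ACNT}, multiply connected domains \cite{BS}, rigidity \cite{MP} and stability \cite{ABCMP}. To our knowledge, no point-wise substitute for Talenti's theorem has been found for a general source.

Our main result is such a substitute. We set
\[
\alpha=\frac{n-1}{p-1},\qquad s=\max\{p,\,n-\alpha\},\qquad q_*=\frac n\alpha=\frac{n(p-1)}{n-1},
\]
and, for $0<\lambda\le1$,
\[
v_\lambda(x)=\lambda^{-\alpha}\,v(x/\lambda)\quad\text{if }|x|<\lambda R,\qquad v_\lambda(x)=0\quad\text{otherwise.}
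\]
The factor $\lambda^{-\alpha}$ is the one that preserves the boundary flux $\beta\int v^{p-1}d\Hn$. Notice that $s=p$ if $p\le2$, if $p\ge n-1$, and for every $p$ if $n\le5$.

\begin{theorem}\label{main}
There is a Borel probability measure $\pi$ on $(0,1]$ such that
\begin{equation}\label{mix}
u^\sharp(x)\le\left(\int_{(0,1]}v_\lambda(x)^s\,d\pi(\lambda)\right)^{1/s}\qquad\forall x\in\Omega^\sharp\setminus\{0\}.
\end{equation}
\end{theorem}

Talenti's inequality corresponds to $\pi=\delta_1$. The measure $\pi$ is explicit: it records how the flux through $\partial\Omega$ is distributed among the level sets of $u$. The exponent $\alpha$ cannot be lowered, and $s$ cannot be replaced by a number smaller than $p$. Both facts follow from part $(ii)$ of the next result.

\begin{theorem}\label{norms}
Let $0<q<\infty$ and $0<m\le\infty$.
\begin{enumerate}[$(i)$]
\item If $q\le q_*\min\{1,m/s\}$, then $\|u\|_{L^{q,m}(\Omega)}\le\|v\|_{L^{q,m}(\Omega^\sharp)}$.
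\item If $q>q_*\min\{1,m/p\}$, this inequality fails for some $\Omega$, $\beta$, $f$ and $a$.
\end{enumerate}
In particular, $\|u\|_{L^q}\le\|v\|_{L^q}$ holds for all the problems \eqref{P} if and only if $p\ge n$ and $q\le q_*$.
\end{theorem}

When $s=p$, this is the complete list of the Lorentz norms that can be compared. For $q>q_*$ the counterexample involves only the $p$-Laplacian, so the answer to the question in \cite{AGM} is $q\le n(p-1)/(n-1)$. If $p<2-1/n$, no Lebesgue norm can be compared, even for the $p$-Laplacian on a ball (Example \ref{ex3}).

The last result tells when no average is needed. It involves a number $b_0$, defined in \eqref{b0}, which depends only on $n$, $p$ and $f^\sharp$.

\begin{theorem}\label{exact}
If $\beta^{1/(p-1)}\ge b_0$, then $u^\sharp\le v$ in $\Omega^\sharp$. The number $b_0$ is finite if $f\in L^{n,\infty}$. If $f\notin L^{n,\infty}$, then for every $\beta>0$ the inequality $u^\sharp\le v$ fails for the $p$-Laplacian, for some domain of the same measure and some source equi-distributed with $f$.
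\end{theorem}

As in \cite{ANT,AGM}, we start from the balance of fluxes on the level sets of $u$. We keep the interior and exterior parts of their boundaries separate, as in the proofs of the Faber--Krahn inequality by Bossel \cite{B}, Daners \cite{D}, and Bucur and Daners \cite{BD}. The new step is to divide the level $t$ by a power of the fraction of boundary flux carried by $\min\{u,t\}$. The quotient satisfies a differential inequality that can be integrated point by point.

Section \ref{s2} contains the notation and three lemmas. Section \ref{s3} proves the comparison results. In Section \ref{s4} we apply them to the torsion problem, where the threshold $b_0$ is optimal for $p=2$. Section \ref{s5} contains the examples that prove Theorem \ref{norms}$(ii)$, and the questions that we leave open.

\section{Notions and preliminaries}\label{s2}

\begin{definition}
The \emph{distribution function} of a measurable function $g$ on $\Omega$ is $\mu(t)=|\{|g|>t\}|$. Its \emph{decreasing rearrangement} is $g^*(\sigma)=\inf\{t\ge0:\mu(t)\le\sigma\}$, and its \emph{Schwarz rearrangement} is $g^\sharp(x)=g^*(\omega_n|x|^n)$.
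\end{definition}

\begin{definition}
For $0<q,m<\infty$, the \emph{Lorentz norms} of $g$ are
\[
\|g\|_{L^{q,m}}=\left(\int_0^{|\Omega|}g^*(\sigma)^m\sigma^{m/q-1}d\sigma\right)^{1/m},\qquad \|g\|_{L^{q,\infty}}=\sup_\sigma\,\sigma^{1/q}g^*(\sigma).
\]
\end{definition}

For $m<\infty$ these differ from the norms in \cite{AGM} by a constant factor, and $L^{q,q}=L^q$. We identify radial functions with functions of $r=|x|$.

Set $b=\beta^{1/(p-1)}$, $M=\int_\Omega f\,dx$ and, for $0<r\le R$,
\[
F(r)=\int_{B_r}f^\sharp dx,\quad I(r)=n\omega_nr^{n-1},\quad k(r)=\left(\frac{F(r)}{I(r)}\right)^{\frac1{p-1}},\quad z(r)=\int_r^Rk(\rho)\,d\rho .
\]
Integrating \eqref{Ps} gives
\[
v(r)=v_0+z(r),\qquad v_0=k(R)/b .
\]
Since $F$ is non-decreasing, so is $r^\alpha k(r)$. We also need the functions
\[
c(r)=\left(\frac{M}{\beta I(r)}\right)^{\frac1{p-1}}=v_0\left(\frac Rr\right)^\alpha,\qquad
K(r)=\left(\frac{pM}{M+(p-1)F(r)}\right)^{\frac1{p-1}}k(r).
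\]
Since $0<F\le M$, they satisfy
\begin{equation}\label{Kc}
K\le bc,\qquad K\le p^{1/(p-1)}k .
\end{equation}
The threshold in Theorem \ref{exact} is
\begin{equation}\label{b0}
b_0=\sup_{0<r<R}\frac{K(r)-k(R)}{z(r)}.
\end{equation}
Thus $b\ge b_0$ means that $K/b\le v$ on $(0,R]$.

Testing \eqref{weak} with $\min\{u,0\}$ and with $1$, we find that
\begin{equation}\label{mass}
u\ge0,\qquad\beta\int_{\partial\Omega}u^{p-1}d\Hn=M .
\end{equation}

\subsection{Useful lemmas}

Let $\bar u=\operatorname{ess\,sup}u\in(0,\infty]$. For $0<t<\bar u$ we set
\[
U_t=\{u>t\},\qquad|U_t|=\mu(t)=\omega_nr(t)^n,\qquad E(t)=\Hn(\partial\Omega\cap\{u>t\}),
\]
and $w(t)=z(r(t))$. The function $w$ is non-decreasing, and $w'=-\mu'\,k(r)/I(r)$ almost everywhere. The main quantities of the proof are
\[
\theta(t)=\frac\beta M\int_{\partial\Omega}\min\{u,t\}^{p-1}d\Hn,\qquad T(t)=t\,\theta(t)^{-\frac1{p-1}}.
\]
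By \eqref{mass}, $\theta$ is positive and non-decreasing, with $\theta(0^+)=0$ and $\theta(\bar u^-)=1$. Both functions are locally absolutely continuous, and
\begin{equation}\label{theta}
M\theta'=\beta(p-1)t^{p-2}E\qquad\text{a.e.}
\end{equation}
Since $\theta(t)/t^{p-1}$ is non-increasing and bounded, $T$ is non-decreasing and $T(0^+)>0$. Moreover $T(t)\ge t$. For the solution $v$ one has $T(t)=\max\{t,v_0\}$.

In the following lemmas $F,I,k,K,c$ are evaluated at $r(t)$.

\begin{lemma}\label{ode}
For almost every $t\in(0,\bar u)$,
\begin{equation}\label{ode1}
T'\le w'+\frac{M/F+p-1}{(p-1)^2}\,\frac{(K/b)^{p-1}-T^{p-1}}{T^{p-2}}\,\frac{\theta'}\theta .
\end{equation}
In particular,
\begin{equation}\label{ode2}
T'\le w'+\frac{p}{(p-1)^2}\,\frac{c^{p-1}-T^{p-1}}{T^{p-2}}\,\frac{\theta'}\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D(t)=-\frac d{dt}\int_{U_t}|\nabla u|^pdx$. We test \eqref{weak} with $\min\{(u-t)_+,h\}/h$ and let $h\to0$. By \eqref{class} and the Hardy--Littlewood inequality,
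\[
\mathcal D+\beta\int_{\partial\Omega\cap\{u>t\}}u^{p-1}d\Hn\le F .
\]
By \eqref{mass}, the boundary term equals $M(1-\theta)+\beta t^{p-1}E$. As $M\ge F$, we get
\begin{equation}\label{flux}
\mathcal D\le F\theta-\beta t^{p-1}E .
\end{equation}

The coarea formula for the $BV$ function $u\chi_\Omega$ (see \cite{AFP}) gives $P(U_t)=P(U_t;\Omega)+E(t)$ and $P(U_t;\Omega)=-\frac d{dt}\int_{U_t}|\nabla u|\,dx$ for a.e.\ $t$. By the isoperimetric, H\"older and Young inequalities, for every $\xi>0$,
\[
I-E\le\mathcal D^{1/p}(-\mu')^{1/p'}\le\frac\xi p\,\mathcal D+\frac{\xi^{-1/(p-1)}}{p'}(-\mu').
\]
We choose $\xi=I/(F\theta)$, insert \eqref{flux} and multiply by $p'/I$. This gives
\[
1\le\theta^{\frac1{p-1}}w'+\frac E{p-1}\left(\frac pI-\frac{\beta T^{p-1}}F\right).
\]
By \eqref{theta}, $\theta^{1/(p-1)}T'=1-\beta T^{p-1}E/M$. Hence
\[
T'\le w'+\frac{\theta^{-1/(p-1)}E}{p-1}\left(\frac pI-\beta T^{p-1}\Big(\frac1F+\frac{p-1}M\Big)\right).
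\]
Again by \eqref{theta},
\[
\theta^{-\frac1{p-1}}E=\frac{M}{\beta(p-1)T^{p-2}}\,\frac{\theta'}{\theta}.
\]
Since $pM/(\beta I)=pc^{p-1}=(M/F+p-1)(K/b)^{p-1}$, we obtain \eqref{ode1}. Using $M/F\ge1$, we obtain \eqref{ode2}.
\end{proof}

\begin{lemma}\label{env}
For every $t\in(0,\bar u)$,
\begin{equation}\label{env1}
T(t)\le w(t)+\max_{r(t)\le\rho\le R}\left(\frac{K(\rho)}b-z(\rho)\right).
\end{equation}
Consequently,
\begin{equation}\label{env2}
T(t)\le\max\{v(r(t)),\,c(r(t))\}.
\end{equation}
\end{lemma}

\begin{proof}
First, $T(0^+)\le K(r(0^+))/b$. Otherwise \eqref{ode1} would give $0\le T'\le w'-\eta\,\theta'/\theta$ near $t=0$, for some $\eta>0$. This is impossible, because $w$ is bounded near $0$ and $\theta(0^+)=0$.

Fix $t$, let $\Gamma$ be the maximum in \eqref{env1}, and let
\[
S=\{\tau\in(0,t]:T(\tau)\le K(r(\tau))/b\}.
\]
By \eqref{ode1}, $T'\le w'$ a.e.\ in $(0,t)\setminus S$. If $S$ is empty, then
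\[
T(t)-w(t)\le T(0^+)-w(0^+)\le\Gamma .
\]
Otherwise, take $\tau_j\in S$ converging to $\tau=\sup S$. Since $w$ is non-decreasing,
\[
T(t)-T(\tau)\le w(t)-w(\tau)\le w(t)-w(\tau_j).
\]
Moreover $T(\tau_j)-w(\tau_j)\le\Gamma$. The continuity of $T$ now gives \eqref{env1}.

To prove \eqref{env2}, we use $K/b\le c$ and observe that
\[
\rho^{\alpha+1}(c-z)'(\rho)=\rho^{\alpha+1}k(\rho)-\alpha v_0R^\alpha
\]
is increasing. So the maximum of $c-z$ on $[r(t),R]$ is attained at an endpoint, and $(c-z)(R)=v_0$.
\end{proof}

The last lemma is elementary. It is the only place where the value of $s$ is used.

\begin{lemma}\label{elem}
If $0<\lambda\le1$, $\lambda^\alpha\le x\le1$ and $h\ge0$, then
\[
(x+h)^s+p'(x+h)^{s-1}\,\frac{1-x^{p-1}}{x^{p-2}}\le\left(1+\frac h\lambda\right)^s .
\]
\end{lemma}

\begin{proof}
If $p\le2$, then $s=p$ and
\[
\frac{1-x^{p-1}}{(p-1)x^{p-2}}=\int_x^1\Big(\frac\xi x\Big)^{p-2}d\xi\le1-x .
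\]
By convexity, the left-hand side of the claim is at most $(1+h)^p$.

Let $p>2$ and $\kappa=x^{(p-2)/(s-1)}$. Since $\alpha(p-2)=n-\alpha-1\le s-1$, we have $\lambda\le\kappa\le1$. Put
\[
y=\frac{x+h}\kappa,\qquad y_0=\frac x\kappa=x^e,\qquad e=\frac{s-p+1}{s-1}\in(0,1).
\]
The left-hand side equals $\kappa^sy^s+p'y^{s-1}(1-x^{p-1})$. The right-hand side is at least
\[
(y+1-y_0)^s\ge y^s+sy^{s-1}(1-y_0).
\]
We have $y\ge y_0$ and $y_0\kappa^s=x^{p-1}$. So the difference of the two sides, divided by $y^{s-1}$, is at least
\[
y_0-x^{p-1}+s(1-y_0)-p'(1-x^{p-1})=(s-p+1)\frac{1-x^e}e-\frac{1-x^{p-1}}{p-1}.
\]
This is non-negative, because $s\ge p$, $e<p-1$, and $(1-x^e)/e$ is non-increasing in $e$.
\end{proof}

\section{Main results}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat T=\max\{T,v_0\}$. Since $c\ge v_0$, the function $\hat T$ also satisfies \eqref{ode2}. Indeed, on $\{T\le v_0\}$ we have $\hat T'=0$ a.e., and the right-hand side is non-negative. Define
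\[
\Pi(t)=\theta(t)^{\frac s{p-1}},\qquad
\lambda(t)=\begin{cases}r(t)/R&\text{if }\hat T(t)\le c(r(t)),\\ 1&\text{if }\hat T(t)>c(r(t)).\end{cases}
\]
The measure $\Pi'(t)\,dt$ is a probability on $(0,\bar u)$. We let $\pi$ be its image under the map $t\mapsto\lambda(t)$.

Fix $r_0\in(0,R)$ and $0<t_0<u^\sharp(r_0)$; if $u^\sharp(r_0)=0$ there is nothing to prove. For $t\le t_0$ we have $r(t)>r_0$. Hence
\[
h(t)=z(r_0)-w(t)=\int_{r_0}^{r(t)}k(\rho)\,d\rho
\]
is non-negative and non-increasing. Consider
\[
\Psi=\Pi\,(\hat T+h)^s .
\]
Then $\Psi(0^+)=0$ and $\Psi(t_0)\ge\Pi(t_0)T(t_0)^s=t_0^s$. The singular part of the derivative of $\Psi$ comes from $h$, so it is non-positive. Since $s\,\Pi\,\theta'/\theta=(p-1)\Pi'$, inequality \eqref{ode2} for $\hat T$ gives
\begin{equation}\label{Psi}
t_0^s\le\int_0^{t_0}\left[(\hat T+h)^s+p'(\hat T+h)^{s-1}\,\frac{c^{p-1}-\hat T^{p-1}}{\hat T^{p-2}}\right]\Pi'(t)\,dt .
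\end{equation}
We claim that the expression in square brackets is at most $v_{\lambda(t)}(r_0)^s$.

Suppose that $\hat T>c$. Then its second term is negative. Moreover $\hat T=T\le v(r(t))$ by \eqref{env2}, so that $\hat T+h\le v(r_0)=v_1(r_0)$.

Suppose that $\hat T\le c$, and write $\lambda=r(t)/R$. Then $\lambda^\alpha=v_0/c\le\hat T/c\le1$. By Lemma \ref{elem} and homogeneity, the expression is at most $(c+h/\lambda)^s$. Since $\rho^\alpha k(\rho)$ is non-decreasing, we have $k(\rho/\lambda)\ge\lambda^\alpha k(\rho)$. Therefore
\[
v_\lambda(r_0)=\lambda^{-\alpha}v_0+\lambda^{-\alpha-1}\int_{r_0}^{\lambda R}k(\rho/\lambda)\,d\rho\ge c+\frac h\lambda .
\]
This proves the claim.

From \eqref{Psi} we get $t_0^s\le\int v_\lambda(r_0)^s\,d\pi(\lambda)$. We conclude by letting $t_0\uparrow u^\sharp(r_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}$(i)$]
Let $s\le m<\infty$, and let $W\ge0$ be non-decreasing on $(0,R)$. A change of variable gives
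\[
\int_0^Rv_\lambda^m\,W(r)\,r^{m\alpha}\frac{dr}r=\int_0^Rv^m\,W(\lambda r)\,r^{m\alpha}\frac{dr}r .
\]
By \eqref{mix} and Jensen's inequality, $(u^\sharp)^m\le\int v_\lambda^m\,d\pi$. Hence
\begin{equation}\label{weight}
\int_0^R(u^\sharp)^m\,W(r)\,r^{m\alpha}\frac{dr}r\le\int_0^Rv^m\,W(r)\,r^{m\alpha}\frac{dr}r .
\end{equation}
Up to a constant factor, $\|u\|^m_{L^{q,m}}$ equals $\int_0^R(u^\sharp)^m\,d\zeta$, where $d\zeta=r^{nm/q-1}dr$. We distinguish three cases.

If $s\le m<\infty$ and $q\le q_*$, we take $W=r^{m(n/q-\alpha)}$ in \eqref{weight}.

If $m=\infty$ and $q\le q_*$, we use \eqref{mix} and the identity $\|v_\lambda\|_{L^{q,\infty}}=\lambda^{n/q-\alpha}\|v\|_{L^{q,\infty}}$.

If $m<s$ and $q\le q_*m/s$, the function $W=v^{m-s}r^{nm/q-s\alpha}$ is non-decreasing. So \eqref{weight}, with exponent $s$, gives $\int(u^\sharp)^sv^{m-s}d\zeta\le\int v^md\zeta$. By H\"older's inequality,
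\[
\int(u^\sharp)^md\zeta\le\left(\int(u^\sharp)^sv^{m-s}d\zeta\right)^{\frac ms}\left(\int v^md\zeta\right)^{1-\frac ms}\le\int v^md\zeta .\qedhere
\]
\end{proof}

Part $(ii)$ is proved in Examples \ref{ex1} and \ref{ex2}. The last assertion of Theorem \ref{norms} follows by taking $m=q$. Indeed, if $p\ge n$, then $s=p\le q_*$, and $(i)$ applies to every $q\le q_*$. If $p<n$, then $q_*<p$, and $(ii)$ applies to every $q$.

For $p\ge n$ we obtain more than a comparison of norms.

\begin{corollary}
Let $p\ge n$. Then
\[
\int_\sigma^{|\Omega|}(u^*)^{q_*}\le\int_\sigma^{|\Omega|}(v^*)^{q_*}\qquad\forall\sigma\in[0,|\Omega|].
\]
Moreover, for every concave non-decreasing $\Phi:[0,\infty)\to\R$,
\[
\int_\Omega\Phi(u^{q_*})\,dx\le\int_{\Omega^\sharp}\Phi(v^{q_*})\,dx .
\]
\end{corollary}

\begin{proof}
We use \eqref{weight} with $m=q_*$, so that $m\alpha=n$. For the first inequality, take $W=\chi_{\{\omega_nr^n>\sigma\}}$. For the second, take $W=\Phi'_+(v^{q_*})$ and bound $\Phi$ by its supporting line at $v^{q_*}$.
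\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
If $b\ge b_0$, then $K/b-z\le v_0$ on $(0,R]$. By \eqref{env1}, $t\le T(t)\le v(r(t))$ for every $t<\bar u$. If $t<u^\sharp(r)$, then $r(t)>r$, and so $t\le v(r)$. This proves that $u^\sharp\le v$.

The function $k$ is bounded if and only if $\int_0^\sigma f^*\le C\sigma^{1-1/n}$ for some $C$, that is, if and only if $f\in L^{n,\infty}$. Assume that this is the case.
\begin{itemize}
\item On $(0,R/2]$, the quotient in \eqref{b0} is bounded above by the second inequality in \eqref{Kc}.
\item On $[R/2,R)$, it is bounded above because $K-k(R)\le k(R)((R/r)^\alpha-1)$ and $z(r)\ge(R-r)\min_{[R/2,R]}k$.
\end{itemize}
Hence $b_0<\infty$.

Assume now that $k$ is unbounded. Then $k(\rho)>b\,v(\rho)$ for some $\rho<R$. Otherwise we would have $-v'\le bv$, so that $v$, and hence $k$, would be bounded. Let $\Omega$ be the union of $B_\rho$ and a distant ball, with total measure $|B_R|$. Take the source equal to $f^\sharp$ in $B_\rho$, and place its remaining values in the other ball. For the $p$-Laplacian we have $u\ge k(\rho)/b$ in $B_\rho$. Thus $u^\sharp(r)>v(r)$ for $r<\rho$ close to $\rho$.
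\end{proof}

\section{The torsion problem}\label{s4}

For $f\equiv1$, the point-wise comparison was obtained for $n=p=2$ in \cite{ANT}, and for $p\le n/(n-1)$ in \cite{AGM}. Theorem \ref{exact} removes these restrictions when $\beta$ is large. For small $\beta$, they cannot be removed in the class \eqref{class}.

\begin{corollary}
Let $f\equiv1$.
\begin{enumerate}[$(i)$]
\item For all $n$ and $p$, we have $u^\sharp\le v$ if $\beta R^{p-1}$ is larger than a constant depending only on $n$ and $p$. The inequality holds for all $\beta$, $\Omega$ and $a$ if and only if $p\le n/(n-1)$.
\item If $p=2$, the inequality $u^\sharp\le v$ holds for all $\Omega$ of measure $\omega_nR^n$ and all $a$ if and only if
\[
\beta R\ge\frac{n-2}2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By scaling we may assume that $R=1$ and $f\equiv n$. Then
\[
k(r)=r^{\frac1{p-1}},\qquad K(r)^{p-1}=\frac{pr}{1+(p-1)r^n}\le r^{1-n/p'},
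\]
by the arithmetic--geometric mean inequality. So $b_0$ is finite, and $b_0\le0$ if $p\le n/(n-1)$.

If $p=2$, then $z=(1-r^2)/2$. Using $2r\le1+r^2$ and writing $r=e^{-\tau}$, we get
\[
\frac{K(r)-1}{z(r)}\le\frac{2(r^2-r^n)}{(1-r^2)(1+r^n)}=\frac{\sinh\big(\frac{n-2}2\tau\big)}{\sinh\tau\,\cosh\big(\frac n2\tau\big)}\le\frac{n-2}2 .
\]
The last step follows from $\sinh x\le x\cosh x$ and $\tau\le\sinh\tau$. Theorem \ref{exact} now gives the positive statements.

Example \ref{ex2}$(a)$ shows that the comparison fails when $pb<n-1-\frac1{p-1}$. This gives the negative statements.
\end{proof}

\section{Conclusions}\label{s5}

We show that the exponents in our results are optimal. The first example is a variant of the examples with two balls in \cite{ANT,AGM}.

\begin{example}\label{ex1}
If $q>q_*$, the comparison in $L^{q,m}$ fails for the $p$-Laplacian. So does the comparison in $L^\infty$.
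\end{example}

\begin{proof}
Let $\Omega$ be the union of $B_{1/2}$ and a distant ball, with $R=1$, and let $f=\chi_{B_{1/2}}$. Then $u\ge2^\alpha v_0$ in $B_{1/2}$, while $v\le v_0+z(0)$. As $\beta\to0$, we have $v_0\to\infty$, and $z$ does not change. So the lower limit of the quotient of the norms is at least $2^{\alpha-n/q}>1$, or $2^\alpha$ in the case of $L^\infty$.
\end{proof}

In the next two examples $\Omega=B_1(\eps e_1)$, and $\langle\cdot\rangle$ denotes a mean value. We use the following expansions. If $V$ is radial and smooth near $|x|=1$, and integrable in $B_1$, then
\begin{equation}\label{shift}
\begin{aligned}
\langle V\rangle_{\partial\Omega}&=V(1)+\frac{\eps^2}{2n}\big(V''(1)+(n-1)V'(1)\big)+O(\eps^3),\\
\langle V\rangle_\Omega&=\langle V\rangle_{B_1}+\frac{\eps^2}2V'(1)+O(\eps^3).
\end{aligned}
\end{equation}
Indeed, both means are smooth radial functions of the center of $\Omega$ near the origin. Their Laplacians at the origin are $\Delta V(1)$ and $nV'(1)$.

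\begin{example}\label{ex2}
Let $f$ be bounded, radial and non-increasing in $\R^n$, and constant for $|x|\ge1/2$. Normalize it so that $k(1)=1$, and put $k_1=k'(1)$. In each of the following cases there are $\eps>0$ and a bounded symmetric matrix $A(x)\ge\mathrm{Id}$ such that the stated comparison fails for a solution of \eqref{P} with $a=|\xi|^{p-2}A(x)\xi$.
\begin{enumerate}[$(a)$]
\item The inequality $u^\sharp\le v$ fails if $pb<n-1-k_1$.
\item The comparison in $L^{q,m}$ fails if $q>q_*m/p$, $f=0$ for $|x|\ge1/2$, and $\beta$ is small.
\end{enumerate}
\end{example}

\begin{proof}
Here $R=1$, $f^\sharp=f$ in $B_1$, $v(1)=1/b$, and $M=n\omega_n$. We extend $v$ and $k=-v'$ beyond $r=1$ by the same formulas, and we write $x=r\vartheta$.

\emph{The function $u$.} Let $L\ge4$ be a constant to be chosen, and let $\delta\le1/L$. The constants in $O(\cdot)$ do not depend on $\delta$, provided that $\eps$ is small with respect to $\delta$. Until $L$ is chosen, they do not depend on $L$ either.

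Take a smooth function $\eta(r)$ with $\eta=0$ for $r\le1-\delta$, $\eta=1$ for $r\ge1-\delta/4$, and
\[
\eta=O(1),\qquad\eta'=O(1/\delta),\qquad\int_0^1\eta k\,dr=0 .
\]
Set $\psi(r)=\int_0^r\eta k$ and $\tau=k_1+b$. Then $\psi=O(\delta)$, $\psi(1)=0$ and $\psi'(1)=1$. Define
\[
u=v(r)+\gamma+\eps\tau\psi(r)\vartheta_1+L\eps^2(r-1+\delta)_+ ,
\]
where the constant $\gamma$ is fixed by the condition $\langle(bu)^{p-1}\rangle_{\partial\Omega}=1$.

On $\partial\Omega$ we have $r=1+\eps\vartheta_1+O(\eps^2)$. Hence $\gamma=O(\eps^2)$ and
\begin{equation}\label{bd}
u=\frac1b-\eps\vartheta_1+O(\eps^2),\qquad\beta u^{p-1}=1-(p-1)b\eps\vartheta_1+O(\eps^2)\qquad\text{on }\partial\Omega .
\end{equation}

\emph{The matrix $A$.} If $\chi=\chi(r)$ and $G$ has zero mean on the unit sphere $S$, the vector field
\[
X[\chi,G]=r^{1-n}\chi\,G\,\vartheta-r^{2-n}\chi'\,\nabla_S\Delta_S^{-1}G
\]
is divergence free. Moreover $\|\nabla_S\Delta_S^{-1}G\|_\infty\le C\|G\|_\infty$. Let
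\[
J_0=k^{p-1}\vartheta-(p-1)\tau\eps\,X[\eta r^{n-1}k^{p-1},\vartheta_1].
\]
Then $\dv J_0=f$, and $J_0\cdot\nu=1-(p-1)b\eps\vartheta_1+O(\eps^2)$ on $\partial\Omega$.

By \eqref{bd} and the choice of $\gamma$, the difference $\beta u^{p-1}-J_0\cdot\nu$ is $O(\eps^2)$ and has zero integral on $\partial\Omega$. So there is $G=O(\eps^2)$, with zero mean on $S$, such that $J=J_0+X[\eta,G]$ satisfies
\[
\dv J=f\quad\text{in }\Omega,\qquad J\cdot\nu=\beta u^{p-1}\quad\text{on }\partial\Omega .
\]

Put $Y=-|\nabla u|^{p-2}\nabla u$. For $r<1-\delta$ we have $J=Y$, and we take $A=\mathrm{Id}$. For $r>1-\delta$, the tangential parts of $J$ and $\nabla u$ are $O(\eps/\delta)$ and $O(\eps\delta)$. Their radial parts are
\[
J\cdot\vartheta=k^{p-1}\big(1-(p-1)\tau\eps\eta\vartheta_1\big)+O(\eps^2),\qquad-\partial_ru=k(1-\tau\eps\eta\vartheta_1)-L\eps^2 .
\]
Therefore
\[
-J\cdot\nabla u-|\nabla u|^p=(p-1)k^{p-1}L\eps^2+O(\eps^2).
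\]
We fix $L$ so large that this quantity is at least $\eps^2$. Then $Z=J-Y$ satisfies $Z\cdot Y\ge\eps^2|\nabla u|^{p-2}$. The matrix
\[
A=\mathrm{Id}+\frac{Z\otimes Z}{Z\cdot Y}
\]
is bounded and symmetric, $A\ge\mathrm{Id}$, and $AY=J$. Thus $u$ solves \eqref{P}.

\emph{Proof of $(a)$.} Expanding the condition that defines $\gamma$, and using \eqref{bd}, we find
\[
\langle u\rangle_{\partial\Omega}-\frac1b=-\frac{(p-2)b\,\eps^2}{2n}+O(\eps^3).
\]
On the other hand, by \eqref{shift},
\[
\langle u\rangle_{\partial\Omega}-\frac1b=\gamma+\frac{\eps^2}{2n}\big(2\tau-k_1-(n-1)\big)+O(\delta\eps^2).
\]
Consequently,
\begin{equation}\label{gamma}
\gamma=\frac{\eps^2}{2n}\,(n-1-k_1-pb)+O(\delta\eps^2).
\end{equation}
Since $u=v+\gamma$ in $B_{1-\delta}$, we obtain $(a)$ by taking $\delta$ small.

\emph{Proof of $(b)$.} Now $k_1=-\alpha$, and so $n-1-k_1=p\alpha$. Let $d=u^*-v^*$. We have $d=\gamma$ on $(0,\omega_n(1-\delta)^n)$, and $d=O(\eps)$ everywhere.

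For $1-\delta\le\rho\le1-C\eps$, with $C$ large, the set $\{u>v(\rho)\}$ has the form
\[
\big\{r<\rho+\eps\tau\psi(\rho)\vartheta_1/k(\rho)+O(\eps^2)\big\}.
\]
Its measure is $\omega_n\rho^n+O(\eps^2)$. Hence $d=O(\eps^2)$ outside an interval of length $O(\eps)$ ending at $\omega_n$. In particular $\int|d-\gamma|=O(\eps^2)$. By \eqref{shift}, we also have
\[
\int_0^{\omega_n}(d-\gamma)\,d\sigma=-\frac{\omega_n\eps^2}2+O(\delta\eps^2).
\]

The weight $W(\sigma)=v^*(\sigma)^{m-1}\sigma^{m/q-1}$ is Lipschitz near $\omega_n$. Using \eqref{gamma}, we get
\begin{align*}
\|u\|_{L^{q,m}}^m-\|v\|_{L^{q,m}}^m&=m\int_0^{\omega_n}W(\sigma)\,d(\sigma)\,d\sigma+O(\eps^3)\\
&=\frac{m\eps^2}2\left(\frac{p(\alpha-b)}n\int_0^{\omega_n}W\,d\sigma-\omega_nW(\omega_n)\right)+O(\delta\eps^2).
\end{align*}
As $b\to0$, the quotient $\int_0^{\omega_n}W\,d\sigma/(\omega_nW(\omega_n))$ tends to $q/m$. By assumption, $p\alpha q/(nm)>1$. So the difference of the norms is positive if we choose first $b$, then $\delta$, and then $\eps$ small.
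\end{proof}

For small $p$, variable coefficients are not needed to violate the comparison of Lebesgue norms.

\begin{example}\label{ex3}
Let $1<p<2-1/n$ and $0<q<\infty$. There are $\beta>0$ and a bounded positive source on a ball such that, for the $p$-Laplacian, $\|u\|_{L^q}>\|v\|_{L^q}$.
\end{example}

\begin{proof}
Fix $\kappa$ with $1/(2-p)<\kappa<n$. We write the points of $\Omega$ as $x=\eps e_1+(1-d)\vartheta$, where $d$ is the distance from $\partial\Omega$. Set
\[
V=-\frac{|x|^{p'}}{p'},\qquad h(\vartheta)=\frac{\eps(2+\vartheta_1)}\kappa,\qquad N=V+\frac\kappa{2(p-1)}(h-d)_+^2 .
\]
Then $-\Delta_pN=n$ for $d>h$, and $-\Delta_pN=n-\kappa+O(\eps)$ for $d<h$. On $\partial\Omega$,
\[
-|\nabla N|^{p-2}\partial_\nu N=1-2\eps+O(\eps^2).
\]
Take $b=\eps^3$ and $C_0=(1-2\eps)^{1/(p-1)}/b$, so that $\beta(C_0+N)^{p-1}=1-2\eps+O(\eps^3)$.

Let $\chi$ be smooth, with $\chi(0)=0$, $\chi'(0)=1$ and support in $[0,1/\kappa)$. By the implicit function theorem there is $g(\vartheta)$, with $\|g\|_{C^2}=O(\eps^2)$, such that
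\[
u=C_0+N+\eps\chi(d/\eps)g(\vartheta)
\]
satisfies the Robin condition exactly. The last term is supported in $\{d<h\}$, it vanishes on $\partial\Omega$, and its second derivatives are $O(\eps)$. Hence $f=-\Delta_pu$ equals $n$ for $d>h$, and $n-\kappa+O(\eps)>0$ for $d<h$.

Let $\bar h=\langle h\rangle=2\eps/\kappa$. For this source, $k^{p-1}=r$ outside an interval of length $O(\eps)$ ending at $1$. On that interval,
\[
k^{p-1}=r-\kappa(r-1+\bar h)_++O(\eps^2).
\]
With $j=\int_0^1r^{n+1/(p-1)}dr$, we obtain
\[
\langle v\rangle_{B_1}-v_0=\int_0^1r^nk\,dr=j-\frac{\kappa\bar h^2}{2(p-1)}+O(\eps^3).
\]
On the other hand, by \eqref{shift},
\[
\langle u\rangle_\Omega-\langle u\rangle_{\partial\Omega}=j+\frac{\eps^2}{2n}\,\frac{2-p}{p-1}-\frac{\kappa\langle h^2\rangle}{2(p-1)}+O(\eps^3),
\]
where $\langle h^2\rangle=\bar h^2+\eps^2/(n\kappa^2)$.

Both $u$ and $v$ are equal to $C_0+O(1)$, and $C_0\sim1/b$. So all their power means agree with the arithmetic means up to $O(b)$. In particular, by \eqref{mass},
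\[
v_0=\langle u^{p-1}\rangle_{\partial\Omega}^{1/(p-1)}=\langle u\rangle_{\partial\Omega}+O(\eps^3).
\]
We conclude that
\[
\langle u^q\rangle_\Omega^{1/q}-\langle v^q\rangle_{B_1}^{1/q}=\frac{\eps^2}{2n(p-1)}\left(2-p-\frac1\kappa\right)+O(\eps^3),
\]
which is positive for small $\eps$.
\end{proof}

Two questions are not settled by our results.

\medskip
\noindent\textbf{Open Problem 1.} If $(n-1)(p-2)>(p-1)^2$, which requires $n\ge6$ and $2<p<n-1$, then $s>p$. In this range there is a gap between parts $(i)$ and $(ii)$ of Theorem \ref{norms} when $m<s$. What is the smallest exponent for which \eqref{mix} holds?

\medskip
\noindent\textbf{Open Problem 2.} For $2-1/n\le p<n$, our counterexample to the comparison in $L^q$ with $q\le q_*$ uses variable coefficients. Does the comparison hold for the $p$-Laplacian itself, in the whole range $q\le q_*$? By Example \ref{ex2}, a proof would have to use more than \eqref{class}.

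\end{document}
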